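# A short proof of the boundary gradient bound for parabolic Uhlenbeck systems in convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bögelein, Duzaar, Liao and Scheven proved that a weak solution of $\partial_tu-\operatorname{div}(a(|Du|)Du)=b$ in a convex cylinder has bounded spatial gradient near any part of the lateral boundary on which it vanishes. We give a short proof of their theorem in its full range, with a slightly sharper estimate. The only regularity theorem we use is the $H^2$ regularity of the Dirichlet Laplacian on a smooth domain.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded, open and convex. Write $\Omega_T=\Omega\times(0,T)$ and $Q_\rho(z_o)=B_\rho(x_o)\times(t_o-\rho^2,t_o)$, and omit the centre when it is the origin. Let
$$p>\frac{2n}{n+2},\qquad \sigma>n+2,\qquad 0<m\le M,\qquad 0\le\mu\le1 .$$
Assume that $a\in C^1(0,\infty)$ satisfies $ra(r)\to0$ as $r\downarrow0$ and
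$$m(\mu^2+r^2)^{\frac{p-2}2}\le a(r)+ra'(r)\le M(\mu^2+r^2)^{\frac{p-2}2}\qquad(r>0).\tag{1}$$
Put $A(\xi)=a(|\xi|)\xi$ for $\xi\in\mathbb R^{N\times n}$, with $A(0)=0$. Define the positive exponents
$$\beta=2-\tfrac{n+2}2(2-p)_+,\qquad \omega=1-(2-p)_+ .$$

**Theorem 1.** *Let $b\in L^\sigma(\Omega_T,\mathbb R^N)$, and let $u\in C([0,T];L^2(\Omega,\mathbb R^N))\cap L^p(0,T;W^{1,p}(\Omega,\mathbb R^N))$ be a weak solution of*
$$\partial_tu-\operatorname{div}A(Du)=b\quad\text{in }\Omega_T .$$
*Let $x_o\in\partial\Omega$ and $0<\rho^2<t_o<T$. Suppose that $u=0$ on $(\partial\Omega\times(0,T))\cap Q_\rho(z_o)$ in the sense of traces. Put*
$$\mathcal Q=\Omega_T\cap Q_\rho(z_o),\qquad \mathcal E=\frac1{|\mathcal Q|}\iint_{\mathcal Q}(1+|Du|^p),\qquad \mathcal B=\rho^{1-\frac{n+2}\sigma}\|b\|_{L^\sigma(\mathcal Q)} .$$
*Then*
$$\|Du\|_{L^\infty(\Omega_T\cap Q_{\rho/2}(z_o))}\le C\big(\mathcal E^{1/\beta}+\mathcal B^{1/\omega}\big),\tag{2}$$
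*where $C$ depends only on $n,p,\sigma,m,M$ and an upper bound $\Theta$ for $\rho^n/|\Omega\cap B_\rho(x_o)|$.*

This contains the main theorem of Bögelein, Duzaar, Liao and Scheven [4, Theorem 1.2]. Their exponent $d/p$ equals $1/\beta$, so their bound reads
$$C\Big[\Big(1+\mathcal B^{\frac{(n+2)\sigma}{\sigma-n-2}}\Big)\,\mathcal E\Big]^{1/\beta}.$$
It dominates the right side of (2), because $\mathcal E\ge1$ and $\beta\le(n+2)\omega$. The last inequality is clear for $p\ge2$, and for $p<2$ it says $p(n+2)\ge4$.

### Previous work

The interior gradient bound is due to DiBenedetto and Friedman; see [10, Chapter VIII]. Boundary estimates in $C^{1,\alpha}$ domains were proved by Chen and DiBenedetto [6] and by Bögelein [3]. For elliptic systems in convex domains, Cianchi and Maz'ya [7] proved global bounds. Local elliptic bounds are due to Banerjee and Lewis [1], with extensions in [5, 9].

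To my knowledge, [4] contains the only proof of the parabolic theorem for arbitrary convex domains. That proof has three parts.

1. Approximate solutions are shown to be $C^3$ up to the boundary. This uses flattening, reflection, the DiBenedetto–Friedman $C^{1,\alpha}$ theory with variable coefficients, and repeated Schauder estimates.
2. The system is differentiated and a Moser iteration is run, followed by an interpolation argument when $p<2$.
3. The domain is approximated from outside and the boundary data are modified using Hardy's inequality. The limit is identified using the $C^{1,\alpha}$ theory again, together with uniqueness.

Strunk's recent extension to $(p,q)$-growth [13], for $p\ge2$ and $C^2$ convex domains, follows parts 1 and 2 and takes the $C^3$ regularity from [4].

### What is new

The contribution of this paper is the proof. It needs no $C^{1,\alpha}$ theory, Schauder theory, reflection, Hardy inequality or prior interior gradient bound, and it treats all $p$ at once. It rests on three observations.

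* **Two weak derivatives suffice.** After truncating $a$, one inequality valid for every $u\in H^2\cap H^1_0$ (Lemma 3) gives both the existence of approximate solutions and their Caccioppoli inequality.
* **The truncation level replaces qualitative boundedness.** If $a$ is frozen above a level $\ell$, we estimate $\min\{\ell,\sup|Du|\}$, which is automatically finite. On the relevant level sets the coefficient is comparable to a constant, so De Giorgi's iteration for the heat equation applies.
* **Localization can be put into the right-hand side.** All approximate problems then have zero initial and boundary data, and their convergence follows from one energy identity.

Several ingredients are borrowed. Lemma 2 is a form of Grisvard's identity [12, §3.1.1], which is also how convexity enters [4]; we include its proof. Multiplying the undifferentiated system by a second-order expression on level sets of $|Du|$ is an idea of Maz'ya and of Cianchi and Maz'ya; see [7]. The map $\xi\mapsto(|\xi|-k)_+\xi/|\xi|$ is the shortening operator of [2], applied here to $Du$. Galerkin approximation by eigenfunctions is a classical route to $H^2$ estimates; see for example [8]. The absorption argument in Section 4 is that of Giaquinta and Giusti [11].

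### Conventions and standard facts

Constants $C,c>0$ depend only on $n,p,\sigma,m,M,\Theta$. We omit target spaces from the notation, and $\operatorname{div}$ acts on the rows of a matrix. We freely use the chain rule and traces for Lipschitz functions of Sobolev functions, and the fact that $Df=0$ a.e. on a level set of $f$. We also use three textbook facts.

**(F1)** The Dirichlet eigenfunctions of a smooth bounded domain lie in $H^2\cap H^1_0$.

**(F2)** Every compact subset of a bounded open convex set $O$ lies in a smooth convex domain $G\subset O$. (Take a sublevel set of a mollified gauge function of $O$.)

**(F3)** If $G\subset B_1$ is open and convex with $|G|\ge1/(2\Theta)$, then
$$\int_G|f|^{2+4/n}\le C\int_G(|Df|^2+f^2)\,\Big(\int_Gf^2\Big)^{2/n}\qquad\text{for }f\in H^1(G).$$
This is the Gagliardo–Nirenberg inequality. The constant is uniform because $G$ contains a ball of radius $c$, and so is the image of $B_1$ under a radial map with bi-Lipschitz constant $C$.

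Integrating (1) and using $p>1$ shows that $a(r)$ is comparable to $(\mu^2+r^2)^{(p-2)/2}$. Hence there is $L=L(p,m,M)\ge1$ with
$$\frac1L\le1+\frac{ra'(r)}{a(r)}\le L\quad(r>0),\qquad\quad \frac1L\le \frac{a(r)}{r^{p-2}}\le L\quad(r\ge1).\tag{3}$$
For $0<\varepsilon\le1$ put $A_\varepsilon(\xi)=a(\max\{|\xi|,\varepsilon\})\xi$. Since $ra(r)$ increases from $0$, the field $A_\varepsilon$ is monotone, $A_\varepsilon\to A$ uniformly as $\varepsilon\to0$, and
$$|A_\varepsilon(\xi)|\le L(1+|\xi|^{p-1}),\qquad A_\varepsilon(\xi)\cdot\xi\ge L^{-1}(|\xi|^p-1).\tag{4}$$

## 2. A stationary inequality

In Sections 2–4, $G\subset B_1$ is a smooth convex domain with $|G|\ge1/(2\Theta)$ and outer normal $\nu$. We fix $0<\varepsilon\le1<\ell$ and put
$$\tilde a(r)=a\big(\min\{\max\{r,\varepsilon\},\ell\}\big),\qquad\tilde A(\xi)=\tilde a(|\xi|)\xi .$$
Both $\tilde a$ and $\tilde A$ are Lipschitz, and $\tilde a$ is bounded above and away from zero. The first condition in (3) holds for $\tilde a$ when $r\ne\varepsilon,\ell$. Constants $C,c$ do not depend on $G$, $\varepsilon$ or $\ell$.

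**Lemma 2.** *Let $V,W\in H^1(G,\mathbb R^n)$ have traces parallel to $\nu$, with $V\cdot W\ge0$ on $\partial G$. Then*
$$\int_G\operatorname{div}V\operatorname{div}W\ge\int_G\sum_{i,j}\partial_iV_j\,\partial_jW_i .$$

*Proof.* Let $\mathsf h\ge0$ be the sum of the principal curvatures of $\partial G$. We show that
$$\int_G\Big(\operatorname{div}V\operatorname{div}W-\sum_{i,j}\partial_iV_j\,\partial_jW_i\Big)=\int_{\partial G}\mathsf h\,V\cdot W\tag{5}$$
whenever the traces are parallel to $\nu$.

For smooth fields, the left integrand is the divergence of $W\operatorname{div}V-(W\cdot\nabla)V$. Let $\tau_1,\dots,\tau_{n-1}$ be an orthonormal tangent frame. On $\partial G$ we have $W=(W\cdot\nu)\nu$ and $V=(V\cdot\nu)\nu$, so the normal component of this field is
$$(W\cdot\nu)(\operatorname{div}V-\nu\cdot\partial_\nu V)=(W\cdot\nu)\sum_i\tau_i\cdot\partial_{\tau_i}V=(W\cdot\nu)(V\cdot\nu)\,\mathsf h .$$
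This proves (5) for smooth fields.

In general, extend $\nu$ smoothly to $\overline G$ and write $V=(V\cdot\nu)\nu+V_0$ with $V_0\in H^1_0$. In the $H^1$ norm, approximate $V\cdot\nu$ by smooth functions and $V_0$ by $C_c^\infty$ fields. Do the same for $W$. Both sides of (5) pass to the limit. ∎

Taking $V=W=Df$ gives $\|D^2f\|_2\le\|\Delta f\|_2$ for $f\in H^2\cap H^1_0(G)$.

Given a map $u$ and a level $k\ge0$, we write
$$w=|Du|,\qquad \phi=(1-k/w)_+,\qquad Z=\phi\,Du,$$
with $\phi\equiv1$ if $k=0$. Thus $|Z|=(w-k)_+$. The map $Du\mapsto Z$ is $1$-Lipschitz, and it is the gradient of $\xi\mapsto\frac12(|\xi|-k)_+^2$.

**Lemma 3.** *For $u\in H^2\cap H_0^1(G,\mathbb R^N)$, $k\ge0$ and $0\le\eta\in C^1(\overline G)$,*
$$\int_G\operatorname{div}\tilde A(Du)\cdot\operatorname{div}(\eta^2Z)\ge\int_G\tilde a(w)\Big(\frac1{2L}\eta^2|DZ|^2-2L^3|D\eta|^2|Z|^2\Big).$$

*Proof.* The matrices $\tilde A(Du)$ and $\eta^2Z$ lie in $H^1$. Their rows are nonnegative multiples of the rows of $Du$, which are normal on $\partial G$ because $u$ vanishes there. By Lemma 2, applied row by row, the left side is at least $\int_GY$, where
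$$Y=\sum_{i,j}\partial_i\big(\tilde a(w)\partial_ju\big)\cdot\partial_j\big(\eta^2\phi\,\partial_iu\big).$$

On $\{w\le k\}$, the quantities $Y$, $Z$ and $DZ$ vanish a.e. On $\{w>k\}$ put
$$q=\frac{w\tilde a'(w)}{\tilde a(w)},\qquad P_{ij}=\frac{\partial_iu\cdot\partial_ju}{w^2},\qquad y=wD(\eta^2\phi)=\eta^2(1-\phi)Dw+2\eta|Z|D\eta .$$
Where $w\in\{\varepsilon,\ell\}$ we have $Dw=0$ a.e., and we set $q=0$. The two factors in $Y$ are
$$\tilde a(w)\Big(\partial_{ij}u+q\,\partial_iw\,\frac{\partial_ju}w\Big)\qquad\text{and}\qquad\eta^2\phi\,\partial_{ij}u+y_j\frac{\partial_iu}w .$$
Since $\sum_i\partial_iu\cdot\partial_{ij}u=w\,\partial_jw$, multiplying out gives
$$Y=\tilde a(w)\Big[\eta^2\phi\big(|D^2u|^2+q|Dw|^2\big)+(\mathrm{Id}+qP)Dw\cdot y\Big].$$
We have $|Dw|\le|D^2u|$, $0\le P\le\mathrm{Id}$ and $L^{-1}\le1+q\le L$. In particular the eigenvalues of $\mathrm{Id}+qP$ lie in $[L^{-1},L]$. Therefore
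$$Y\ge\tilde a(w)\Big[\frac{\eta^2}L\big(\phi|D^2u|^2+(1-\phi)|Dw|^2\big)-2L\eta|Z||D\eta||Dw|\Big].$$

Now $DZ=\phi D^2u+(1-\phi)\frac{Du}w\otimes Dw$ is a convex combination, so
$$|DZ|^2\le\phi|D^2u|^2+(1-\phi)|Dw|^2 .$$
Also $|Dw|=|D|Z||\le|DZ|$ on $\{w>k\}$. Young's inequality finishes the proof. ∎

## 3. The truncated problem

Let $I=(-1,0)$ and $G_I=G\times I$. Let $\mathcal W(G)$ be the space of maps $u\in L^2(I;H^2\cap H^1_0(G))$ with $\partial_tu\in L^2(G_I)$ and $u(\cdot,-1)=0$.

**Lemma 4.** *For each $g\in L^2(G_I)$ there is $u\in\mathcal W(G)$ with $\partial_tu-\operatorname{div}\tilde A(Du)=g$. It satisfies*
$$E:=\iint_{G_I}\tilde a(w)w^2\le\|g\|_{L^2(G_I)}^2.\tag{6}$$
*Moreover, for all $k\ge0$ and $0\le\eta\in C^1(\overline{G_I})$,*
$$\begin{aligned}&\operatorname*{ess\,sup}_{t\in I}\int_G\eta^2|Z|^2+\iint_{G_I}\tilde a(w)\eta^2|DZ|^2\\&\qquad\le C\iint_{G_I}\big(\tilde a(w)|D\eta|^2+\eta|\partial_t\eta|\big)|Z|^2+C\iint_{\{w>k\}}\frac{\eta^2|g|^2}{\tilde a(w)} .\end{aligned}\tag{7}$$

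Note that $\eta$ need not vanish on any part of the boundary of $G_I$.

*Proof. Existence.* Let $\Pi_j$ be the $L^2(G)$ projection onto the span of the first $j$ Dirichlet eigenfunctions, acting componentwise. In its range, solve the globally Lipschitz ODE
$$\partial_tu_j=\Pi_j\big(\operatorname{div}\tilde A(Du_j)+g\big),\qquad u_j(-1)=0 .$$
Multiply by $-\Delta u_j$, which lies in the same range. Lemma 3 with $k=0$ and $\eta=1$ gives
$$\frac12\frac d{dt}\int_G|Du_j|^2+\frac{\inf\tilde a}{2L}\int_G|D^2u_j|^2\le\int_G|g||\Delta u_j| .$$
So $(u_j)$ is bounded in $L^2(I;H^2)$. By the ODE, $(\partial_tu_j)$ is then bounded in $L^2(G_I)$.

A subsequence converges weakly in these spaces to some $u\in\mathcal W(G)$, and strongly in $L^2(G_I)$ by Rellich's theorem. The inequality $\|Df\|_2^2\le\|f\|_2\|\Delta f\|_2$ for $f=u_j-u$ shows that $Du_j\to Du$ in $L^2(G_I)$. Hence $u$ solves the system.

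*Proof of (6).* Multiply the system by $u$. This gives first $\|u(t)\|_{L^2(G)}\le\|g\|_{L^2(G_I)}$ for all $t$, and then $E\le\iint g\cdot u\le\|g\|_{L^2(G_I)}^2$.

*Proof of (7).* For a.e. $\tau\in I$,
$$\frac12\int_{G\times\{\tau\}}\eta^2|Z|^2=\int_{-1}^\tau\!\int_G\Big(\eta\,\partial_t\eta\,|Z|^2-\partial_tu\cdot\operatorname{div}(\eta^2Z)\Big).\tag{8}$$
Indeed, for $\Pi_ju$ in place of $u$, this follows from the chain rule and an integration by parts in $x$, since $\partial_t\Pi_ju=0$ on $\partial G$. As $j\to\infty$, we have $\Pi_ju\to u$ in $L^2(I;H^2)$ and $\partial_t\Pi_ju\to\partial_tu$ in $L^2(G_I)$. The corresponding fields $Z$ converge weakly in $L^2(I;H^1)$, and strongly in $L^2(G_I)$ and on almost every time slice. So (8) passes to the limit.

Insert $\partial_tu=\operatorname{div}\tilde A(Du)+g$ in (8) and apply Lemma 3 on time slices. The term containing $g$ vanishes a.e. outside $\{w>k\}$, and it satisfies
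$$|g\cdot\operatorname{div}(\eta^2Z)|\le\tilde a(w)\Big(\frac1{4L}\eta^2|DZ|^2+|D\eta|^2|Z|^2\Big)+C\frac{\eta^2|g|^2}{\tilde a(w)} .$$
This proves (7). ∎

## 4. The gradient bound in a smooth domain

Put $U_r=G_I\cap Q_r$ and $\gamma=(n+2)/\beta$. Note that $U_r=G_I$ for $r\ge1$.

**Proposition 5.** *Let $g\in L^\sigma(G_I)$, and let $u$ and $E$ be as in Lemma 4. For $0<r<R\le2$,*
$$S(r):=\min\big\{\ell,\|Du\|_{L^\infty(U_r)}\big\}\le\frac{C\,\mathcal D}{(R-r)^\gamma},\qquad\text{where }\ \mathcal D=1+E^{1/\beta}+\|g\|_{L^\sigma(U_R)}^{1/\omega}.$$

*Proof.* Put
$$s=\frac{r+R}2,\qquad\delta=s-r=R-s\le1,\qquad\theta=2^{-\gamma-2},\qquad K=\theta S(s).$$
We claim that, for a sufficiently large constant $C_*\ge1$,
$$K\ge C_*\delta^{-\gamma}\mathcal D\quad\Longrightarrow\quad w\le2K\ \text{ a.e. in }U_r .\tag{9}$$

Grant this for the moment. Since $S(r)\le S(s)$, we obtain, whether or not the hypothesis of (9) holds,
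$$S(r)\le2\theta S(s)+C_*\theta^{-1}\delta^{-\gamma}\mathcal D .$$
Multiply by $(R-r)^\gamma=2^\gamma(R-s)^\gamma$. It follows that $S^*=\sup_{0<r<R}(R-r)^\gamma S(r)$ satisfies $S^*\le\frac12S^*+C\mathcal D$. As $S\le\ell$, the number $S^*$ is finite, and the proposition follows.

*Proof of (9).* The hypothesis gives $K\ge1$ and $\|g\|_{L^\sigma(U_R)}\le K^\omega$. Put
$$\lambda=K^{p-2},\qquad\Lambda=\max\{1,\lambda^{-1}\}=K^{(2-p)_+}.$$
On $U_s\cap\{w>K\}$ we have $K\le\min\{w,\ell\}\le K/\theta$. By (3) and the definition of $\omega$,
$$c\lambda\le\tilde a(w)\le C\lambda\ \text{ on }U_s\cap\{w>K\},\qquad\quad\Lambda\|g\|_{L^\sigma(U_R)}\le K.\tag{10}$$

For $j\ge0$ let $k_j=(2-2^{-j})K$ and $r_j=r+2^{-j}\delta$, and define
$$y_j=\frac\lambda{K^2}\iint_{U_{r_j}}(w-k_j)_+^2,\qquad\Sigma_j=U_{r_j}\cap\{w>k_{j+1}\}.$$
Chebyshev's inequality gives $\lambda|\Sigma_j|\le4^{j+1}y_j$.

Choose a cutoff $0\le\eta\le1$ with $\eta=1$ on $U_{r_{j+1}}$, $\eta=0$ on $G_I\setminus U_{r_j}$, and $|D\eta|^2+|\partial_t\eta|\le C4^j\delta^{-2}$. Let $f=\eta\,(w-k_{j+1})_+$. By (7) with $k=k_{j+1}$, (10) and Hölder's inequality,
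$$\begin{aligned}J&:=\operatorname*{ess\,sup}_{t\in I}\int_Gf^2+\lambda\iint_{G_I}(|Df|^2+f^2)\\
&\le C4^j\delta^{-2}(1+\lambda)\iint_{U_{r_j}}(w-k_j)_+^2+C\lambda^{-1}\|g\|_{L^\sigma(U_R)}^2|\Sigma_j|^{1-2/\sigma}\\
&\le C4^jK^2\big(\Lambda\delta^{-2}y_j+y_j^{1-2/\sigma}\big).\end{aligned}$$
In the last line we used $(1+\lambda)/\lambda\le2\Lambda$ and $\lambda^{-2+2/\sigma}\le\Lambda^2$.

By (F3), $\lambda\iint f^{2+4/n}\le CJ^{1+2/n}$. The function $f$ vanishes outside $\Sigma_j$. With $\kappa=2/(n+2)$, Hölder's inequality therefore gives
$$K^2y_{j+1}\le\lambda\iint f^2\le\Big(\lambda\iint f^{2+4/n}\Big)^{1-\kappa}\big(\lambda|\Sigma_j|\big)^\kappa\le C4^jJ\,y_j^\kappa .$$
Put $\alpha=\kappa-2/\sigma>0$ and $z_j=(\Lambda\delta^{-2})^{1/\kappa}y_j\ge y_j$. The last two displays yield
$$z_{j+1}\le C\,16^j\big(z_j^{1+\kappa}+z_j^{1+\alpha}\big).$$
By induction, $z_j\le16^{-j/\alpha}z_0$ for all $j$, provided $z_0$ is at most a small constant $c_0$. By (10) and the definition of $\beta$,
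$$z_0\le C\Lambda^{\frac{n+2}2}\delta^{-n-2}K^{-2}E=C\delta^{-n-2}K^{-\beta}E\le C\,C_*^{-\beta}.$$
Neither $C$ nor $c_0$ depends on $C_*$, so $z_0\le c_0$ when $C_*$ is large. Then $y_j\to0$, which proves (9). ∎

Applying the proposition twice removes the upper truncation.

**Corollary 6.** *For $g\in L^\sigma(G_I)$ and $0<\varepsilon\le1$ there is $u\in\mathcal W(G)$, with $Du\in L^\infty(G_I)$, such that $\partial_tu-\operatorname{div}A_\varepsilon(Du)=g$ and*
$$\|Du\|_{L^\infty(U_{1/2})}\le C\Big(1+\|Du\|_{L^p(G_I)}^{p/\beta}+\|g\|_{L^\sigma(U_{3/4})}^{1/\omega}\Big).\tag{11}$$

*Proof.* Proposition 5 with $(r,R)=(1,2)$, together with (6), bounds $\min\{\ell,\|Du\|_{L^\infty(G_I)}\}$ by a number independent of $\ell$. Fix $\ell$ larger than this number. Then $\|Du\|_{L^\infty(G_I)}<\ell$, so $\tilde A(Du)=A_\varepsilon(Du)$. By (4), $E\le C(1+\|Du\|_{L^p(G_I)}^p)$. Now apply Proposition 5 with $(r,R)=(\frac12,\frac34)$. ∎

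## 5. Proof of Theorem 1

Replace $u$ by $\rho^{-1}u(x_o+\rho x,t_o+\rho^2t)$ and $b$ by $\rho\,b(x_o+\rho x,t_o+\rho^2t)$. This preserves the system and the quantities $\mathcal E$, $\mathcal B$ and $\Theta$. So we may assume $z_o=0$ and $\rho=1$. Then $\mathcal Q=O\times I$, where $O=\Omega\cap B_1$ is convex and $|O|\ge1/\Theta$.

Unlabelled norms below are taken over $\mathcal Q$. Let
$$X=L^p(I;W_0^{1,p}(O))\cap L^2(\mathcal Q),\qquad\|h\|_X=\|Dh\|_p+\|h\|_2 .$$
Since $C_c^\infty(\mathcal Q)$ is dense in $X$, the dual $X'$ is a space of distributions. The spaces $L^2$ and $L^{p'}$ embed continuously in $X'$, and $\operatorname{div}\colon L^{p'}\to X'$ is continuous.

**Step 1: localization.** Fix a smooth cutoff $\zeta$ that equals $1$ on $Q_{3/4}$ and vanishes near the parabolic boundary of $Q_1$. Then $v=\zeta u\in X$.

For a.e. $t$, the zero extension of $u(\cdot,t)$ lies in $W^{1,p}(B_1)$. By convexity it vanishes on a half-ball. Poincaré's inequality thus gives
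$$\|Dv\|_p\le C\|Du\|_p.\tag{12}$$
By the system for $u$,
$$\partial_tv=\zeta b+u\,\partial_t\zeta-A(Du)D\zeta+\operatorname{div}\big(\zeta A(Du)\big).\tag{13}$$
Hence
$$g:=\partial_tv-\operatorname{div}A(Dv)=\zeta b+u\,\partial_t\zeta-A(Du)D\zeta+\operatorname{div}\big(\zeta A(Du)-A(Dv)\big).$$
The three functions
$$u\,\partial_t\zeta\in L^2,\qquad A(Du)D\zeta\in L^{p'},\qquad\zeta A(Du)-A(Dv)\in L^{p'}$$
vanish on $\mathcal Q\cap Q_{3/4}$. Approximate them in these norms by functions in $C_c^\infty(\mathcal Q\setminus\overline{Q_{3/4}})$. This gives $g_j\in L^\sigma(\mathcal Q)$ with
$$g_j\to g\ \text{ in }X',\qquad g_j=b\ \text{ on }\mathcal Q\cap Q_{3/4}.\tag{14}$$

**Step 2: smooth comparison maps.** There are smooth maps $\varphi_j$, each vanishing at $t=-1$ and for $x$ outside a compact subset of $O$, such that
$$\varphi_j\to v\ \text{ in }X,\qquad\partial_t\varphi_j\to\partial_tv\ \text{ in }X'.\tag{15}$$

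To see this, extend $v$ by zero to $t<-1$ and mollify in time, using only past values. By (13), the mollifications converge to $v$ in the sense of (15). So it suffices to approximate a map $\bar v\in C^\infty(\bar I;W^{1,p}_0(O))$ with $\bar v(-1)=0$. Choose $\psi_j\in C_c^\infty(\mathcal Q)$ converging to $\partial_t\bar v$ in $L^{\max\{p,2\}}(I;W_0^{1,p}(O))$. Since $W_0^{1,p}(O)\subset L^2(O)$, the maps $\int_{-1}^t\psi_j$ converge to $\bar v$ in the required sense.

Let $\varepsilon_j=1/j$. By (4), (15) and the uniform convergence $A_{\varepsilon_j}\to A$, we have $A_{\varepsilon_j}(D\varphi_j)\to A(Dv)$ in $L^{p'}$. Therefore
$$e_j:=g_j-\partial_t\varphi_j+\operatorname{div}A_{\varepsilon_j}(D\varphi_j)\to0\quad\text{in }X'.\tag{16}$$

**Step 3: comparison.** By (F2), choose smooth convex domains $G_j\subset O$ that contain the spatial support of $\varphi_j$ and satisfy $|G_j|\ge|O|/2$. Let $u_j$ be the solution given by Corollary 6 for $G_j$, $g_j$ and $\varepsilon_j$, extended by zero to $\mathcal Q$.

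The map $h_j=u_j-\varphi_j$ belongs to $\mathcal W(G_j)$. Its gradient is bounded, so it also belongs to $X$. Multiplying the system for $u_j$ by $h_j$ gives, for every $\tau\in I$,
$$\frac12\int_O|h_j(\tau)|^2+\int_{-1}^\tau\!\int_O\Gamma_j=\big\langle e_j,\mathbf 1_{\{t<\tau\}}h_j\big\rangle\le\|e_j\|_{X'}\|h_j\|_X,$$
where
$$\Gamma_j=\big(A_{\varepsilon_j}(Du_j)-A_{\varepsilon_j}(D\varphi_j)\big)\cdot Dh_j .$$
Monotonicity gives $\Gamma_j\ge0$. By (4) and Young's inequality, also $\Gamma_j\ge c|Dh_j|^p-C(1+|D\varphi_j|^p)$. Hence
$$\|h_j\|_2^2\le2\|e_j\|_{X'}\|h_j\|_X,\qquad\|Dh_j\|_p^p\le C\big(1+\|D\varphi_j\|_p^p+\|e_j\|_{X'}\|h_j\|_X\big).$$
Since $p>1$, these two inequalities show that $\|h_j\|_X$ is bounded. So $\|e_j\|_{X'}\|h_j\|_X\to0$ by (16). Using them again, with (15) and (12), we obtain
$$u_j\to v\ \text{ in }L^2(\mathcal Q),\qquad\limsup_{j\to\infty}\|Du_j\|_p^p\le C\big(1+\|Du\|_p^p\big)\le C\mathcal E .$$

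Now (11) and (14) give
$$\limsup_{j\to\infty}\|Du_j\|_{L^\infty(\mathcal Q\cap Q_{1/2})}\le C\big(\mathcal E^{1/\beta}+\mathcal B^{1/\omega}\big).$$
On $\mathcal Q\cap Q_{1/2}$ we have $v=u$, so $Du_j\to Du$ there in the sense of distributions. Weak-$*$ lower semicontinuity of the $L^\infty$ norm yields (2). ∎
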